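\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\cL{{\mathscr L}}
\def\cO{{\mathscr O}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\def\bt{{\mathbf t}}
\def\Spec{\operatorname{Spec}}
\def\Gr{\operatorname{Gr}}
\def\ord{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Frames and crude limit linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman showed that his scheme of limit linear series has the expected
dimension on a general curve of compact type with at most two components.
The difficult step is to bound the fibers of the map to Eisenbud--Harris
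limit series. We give a short proof of this bound by linear algebra. Every
limit linear series of dimension $r$ is generated by $r+1$ pairs of sections.
These pairs move independently in vector spaces, and each of them accounts
for one term of the bound. We then deduce the whole of Osserman's theorem.
\end{abstract}
\maketitle

\section{Introduction}

The limit linear series of Eisenbud and Harris \cite{eh86} record one linear
series on each component of a curve of compact type. For curves with two
components, Osserman \cite{os-moduli} also records a space of sections in each
intermediate bidegree, and obtains a moduli scheme which is proper in families.
The additional spaces are determined by the Eisenbud--Harris series when the
latter is refined, but over a crude series they may have moduli of their own.
The main theorem of \cite{os-crude} says that these moduli never push the
dimension above the expected one. Our purpose is to give a simpler proof of
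that theorem.

\begin{thm}\label{main}
Let $k$ be a field of characteristic $0$, and let $(X;P_1,\dots,P_n)$ be a
general pointed curve of compact type over $k$, of genus $g$ and with one or
two components. Given $r$, $d$ and ramification sequences
$\alpha=(\alpha^1,\dots,\alpha^n)$, let $G^r_d(X,\alpha)$ be the scheme of
limit linear series of degree $d$ and dimension $r$ with ramification at least
$\alpha^i$ at $P_i$. Then $G^r_d(X,\alpha)$ is proper, and each of its
irreducible components has dimension
$$\rho=(r+1)(d-r)-rg-\sum_{i,j}\alpha^i_j.$$
When $\alpha=0$, it is non-empty if $\rho\geq0$, and connected if $\rho>0$.
\end{thm}

The genera of the components and the distribution of the $P_i$ between them
are arbitrary. ``General'' means that each component, marked with its $P_i$ and
with the node if there is one, is general in moduli.

The heart of the matter is the following estimate, which is
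Theorem~\ref{fiber} below. Over an Eisenbud--Harris series with vanishing
sequences $a$ and $b$ at the node, the limit linear series form a space of
dimension at most
\begin{equation}\label{bound}
\sum_{j=0}^r(a_j+b_{r-j}-d).
\end{equation}
We know of two earlier proofs. In \cite{os-crude}, the fibers of a projection
from a linked Grassmannian are stratified, and so is the target. The strata on
both sides are described by towers of Grassmannian bundles, and \eqref{bound}
is extracted by comparison with the dimension of the linked Grassmannian. Liu
\cite{liu} starts from Osserman's formula for the dimensions of the strata of a
fiber, reindexes it, and compares it with \eqref{bound} term by term. She also
determines when equality holds.

The proof given here needs no description of strata and no formula for their
dimensions. We cover the fiber by the images of finitely many spaces of
\emph{frames}. Each is an open subset of a vector space whose dimension exceeds
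\eqref{bound} by at most $(r+1)^2$, and the frames giving any one limit series
form an open subset of a linear subspace of dimension at least $(r+1)^2$.

Several ingredients have precedents. For exact limit series, frames are the
adapted bases of \cite[Lem.~A.12]{os-moduli} and \cite[Lem.~2.3]{eo}. To treat
all limit series at once we allow half-integer indices. These correspond to
the level-$2$ twists of Esteves, Nigro and Rizzo \cite{enr}, who show that
every limit series comes from an exact one of level $2$. The type of a frame
plays the role of Liu's reindexing \cite[\S3]{liu}, and Lemma~\ref{upper} is a
counterpart of her inequalities in \cite[\S4]{liu}. What we add is the
observation that counting frames gives \eqref{bound} directly. The passage from
\eqref{bound} to Theorem~\ref{main} follows the induction of \cite{os-crude},
whose genus $0$ case comes from \cite{eh83}, and we give it in full.

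No result of \cite{os-crude}, \cite{liu}, \cite{eo} or \cite{enr} is assumed.
Apart from textbook facts we quote two things, both of which the original proof
also quotes. One is the construction of the moduli scheme in \cite{os-moduli},
which comes with properness and the lower bound on dimension. The other is the
connectedness theorem of Fulton and Lazarsfeld for smooth curves.

These are stated in \S\ref{s-review}. Frames are introduced in
\S\ref{s-frames} and counted in \S\ref{s-fibers}; neither section uses
generality or the characteristic. Theorem~\ref{main} is deduced in
\S\ref{s-apps}.

\section{Review of limit linear series}\label{s-review}

It suffices to prove Theorem~\ref{main} after extending the base field, so we
take $k$ algebraically closed. We fix $0\leq r\leq d$, there being no linear
series when $r>d$. The empty scheme has dimension $-\infty$. A linear series
whose sections vanish at a point to orders $a_0<\dots<a_r$ has \emph{vanishing
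sequence} $(a_j)$ and \emph{ramification sequence} $(a_j-j)$ there. As
$a_r\leq d$, there are finitely many such sequences.

On a smooth curve, limit linear series are ordinary linear series. Suppose
that $X$ consists of smooth curves $Y$ and $Z$ meeting in one node $Q$. Given
line bundles $\cL^Y$ on $Y$ and $\cL^Z$ on $Z$, both of degree $d$, let $\cL^i$
be the line bundle on $X$ glued from $\cL^Y(-iQ)$ and $\cL^Z(-(d-i)Q)$. Choose
local parameters and trivializations at $Q$. For a section $u$ of $\cL^Y$ or
$\cL^Z$, write $\ord u$ for its order of vanishing at $Q$, and $u[i]$ for its
$i$th Taylor coefficient. The choice of gluing is immaterial, so we may take
\begin{equation}\label{sections}
H^0(X,\cL^i)=\{(u,v):\ \ord u\geq i,\ \ \ord v\geq d-i,\ \ u[i]=v[d-i]\}
\end{equation}
inside $H^0(Y,\cL^Y)\oplus H^0(Z,\cL^Z)$.

\begin{defn}[{\cite[\S4]{os-moduli}}]
A {\bf limit linear series} on $X$ consists of $\cL^Y$, $\cL^Z$ and
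$(r+1)$-dimensional subspaces $V_i\subset H^0(X,\cL^i)$ for $i=0,\dots,d$, such
that for $0\leq i<d$,
\begin{equation}\label{link}
(u,v)\in V_i\Rightarrow(0,v)\in V_{i+1},\qquad
(u,v)\in V_{i+1}\Rightarrow(u,0)\in V_i.
\end{equation}
\end{defn}

A non-zero section of $\cL^Y$ or $\cL^Z$ has order at most $d$. Hence $V_0$
projects isomorphically onto a subspace $V^Y\subset H^0(Y,\cL^Y)$, and $V_d$
onto a subspace $V^Z\subset H^0(Z,\cL^Z)$. Ramification at $P_i$ is imposed on
$V^Y$ or on $V^Z$, according to the component containing $P_i$. Thus, if we
divide $\alpha$ accordingly into $\alpha^Y$ and $\alpha^Z$, then
$G^r_d(X,\alpha)$ is the preimage of $G^r_d(Y,\alpha^Y)\times
G^r_d(Z,\alpha^Z)$ under the forgetful morphism
$$\pi:G^r_d(X)\to G^r_d(Y)\times G^r_d(Z).$$

We will use three kinds of families. All are smoothing families with at most
one node, in the sense of \cite[Def.~3.1]{os-moduli}.

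\begin{sit}\label{families}
The base $B$ is a smooth connected variety, and $\cX/B$ is one of the following
families of $n$-pointed curves of genus $g$:
\begin{enumerate}
\item[(i)] a single curve of compact type with at most two components, over
$B=\Spec k$;
\item[(ii)] a \emph{chart}, that is, the universal curve over a scheme $B$
\'etale over the stack $\cM_{g,n}$, where $g,n\geq1$;
\item[(iii)] a \emph{smoothing} of a pointed two-component curve $X$ of compact
type, as provided for every such $X$ by \cite[Thm.~3.4]{os-moduli}. Here $B$ is
a curve, $\cX$ is regular, one fiber is $X$, and the other fibers are smooth.
\end{enumerate}
\end{sit}

When we need a chart and $n=0$, we add a marked point with zero ramification
sequence. This does not change the spaces of linear series.

\begin{thm}[{\cite[Thm.~5.3]{os-moduli}}]\label{construction}
In Situation~\ref{families} there is a scheme $G^r_d(\cX/B,\alpha)$, projective
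over $B$, whose fiber over $b$ is $G^r_d(\cX_b,\alpha)$. Each of its
irreducible components has dimension at least $\dim B+\rho$.
\end{thm}

\begin{thm}[{\cite[Thm.~I]{fl}}]\label{connected}
If $C$ is any smooth connected projective curve in characteristic $0$, and
$(r+1)(d-r)-rg>0$, then $G^r_d(C)$ is connected.
\end{thm}

In \cite{fl} this is stated for $W^r_d(C)$ over the complex numbers. Our form
follows by the Lefschetz principle, since $G^r_d(C)\to W^r_d(C)$ is a proper
surjection whose fibers are Grassmannians.

\section{Notation and lemmas on frames}\label{s-frames}

In this section and the next we study one fiber of $\pi$.

\begin{sit}\label{pair}
We fix linear series $(\cL^Y,V^Y)$ on $Y$ and $(\cL^Z,V^Z)$ on $Z$, with
vanishing sequences $a_0<\dots<a_r$ and $b_0<\dots<b_r$ at $Q$. We let $\Phi$
be the fiber of $\pi$ over this pair, with its reduced structure, and set
$$e_j=a_j+b_{r-j}-d.$$
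\end{sit}

\begin{notn}
Let $T=\{0,\frac12,1,\frac32,\dots,d\}$. For $t\in T$, put
$$W_t=\{(u,v)\in V^Y\oplus V^Z:\ \ord u\geq t,\ \ \ord v\geq d-t,\ \
u[t]=v[d-t]\},$$
where the last condition is omitted if $t$ is not an integer. The letter $i$
always denotes an integer.
\end{notn}

By \eqref{link}, all the spaces $V_i$ of a point of $\Phi$ lie in
$V^Y\oplus V^Z$. So by \eqref{sections}, $\Phi$ is the closed subset of
$\prod_{i=0}^d\Gr(r+1,W_i)$ defined by \eqref{link}.

\begin{defn}
A {\bf type} is a sequence $\bt=(t_0\leq\dots\leq t_r)$ in $T$. A {\bf frame}
of type $\bt$ is a sequence of pairs $(u_j,v_j)\in W_{t_j}$, for $j=0,\dots,r$,
such that the $u_j$ form a basis of $V^Y$ and the $v_j$ form a basis of $V^Z$.
The frames of type $\bt$ form an open subset $U_\bt$ of the vector space
$\prod_jW_{t_j}$.
\end{defn}

Given a frame, let $V_i$ be the span of the $r+1$ vectors
\begin{equation}\label{span}
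(0,v_j)\ \text{ for }t_j<i,\qquad (u_j,v_j)\ \text{ for }t_j=i,\qquad
(u_j,0)\ \text{ for }t_j>i.
\end{equation}
These vectors lie in $W_i$, because $\ord v_j>d-i$ in the first case and
$\ord u_j>i$ in the last. They are independent because the $u_j$ are
independent and so are the $v_j$. Condition \eqref{link} is immediate from
\eqref{span}. We have therefore defined a morphism
$$\gamma_\bt:U_\bt\to\Phi.$$
To go in the other direction, we extend a limit series to half-integer indices.

\begin{notn}\label{half}
Let $V=(V_i)$ be a point of $\Phi$. For $0\leq i\leq d$, let $A_i\subset V^Y$
and $B_i\subset V^Z$ be the two projections of $V_i$, and let
$$A_{i+1/2}=\{u:(u,0)\in V_i\},\qquad B_{i-1/2}=\{v:(0,v)\in V_i\}.$$
For $t\in T$ not an integer, put $V_t=A_t\oplus B_t$.
\end{notn}

Elements of $A_{i+1/2}$ have order greater than $i$, and elements of
$B_{i-1/2}$ have order greater than $d-i$. Thus for every $t\in T$, the space
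$V_t$ lies in $W_t$, and its projections are $A_t$ and $B_t$. By \eqref{link}
we have filtrations
\begin{gather*}
V^Y=A_0\supset A_{1/2}\supset A_1\supset\dots\supset A_{d+1/2}=0,\\
0=B_{-1/2}\subset B_0\subset B_{1/2}\subset\dots\subset B_d=V^Z.
\end{gather*}
The rank-nullity theorem for the two projections of each $V_i$ says that
\begin{equation}\label{rank}
\dim A_{t+1/2}+\dim B_t=r+1\qquad\text{for }
t=-\tfrac12,\,0,\,\tfrac12,\dots,d.
\end{equation}

\begin{lem}\label{cover}
Every point $V$ of $\Phi$ is in the image of some $\gamma_\bt$.
\end{lem}

\begin{proof}
For $t\in T$, the quotients $A_t/A_{t+1/2}$ and $B_t/B_{t-1/2}$ have the same
dimension $m_t$, by \eqref{rank}. Since $V_t$ maps onto both, $m_t$ general
elements of $V_t$ give a basis of each. Choose such elements for every $t$, and
list them in order of increasing $t$ as $(u_j,v_j)\in V_{t_j}$. The $u_j$ lift
bases of the graded pieces of $V^Y$, and the $v_j$ do the same for $V^Z$, so we
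have a frame. By \eqref{link} and Notation~\ref{half}, the vectors \eqref{span}
lie in $V_i$. As they are $r+1$ independent vectors, they span it.
\end{proof}

\section{The dimension of a fiber}\label{s-fibers}

We now bound the fibers of $\gamma_\bt$ from below, and its source from above.

\begin{lem}\label{lower}
Every non-empty fiber of $\gamma_\bt$ has dimension at least $(r+1)^2$.
\end{lem}

\begin{proof}
A frame maps to $V$ if and only if the vectors \eqref{span} lie in $V_i$ for
all $i$. By \eqref{link} and Notation~\ref{half}, this holds if and only if
$(u_j,v_j)\in V_{t_j}$ for all $j$. Hence $\gamma_\bt^{-1}(V)$ is an open
subset of $\prod_{j=0}^rV_{t_j}$. If $t$ is an integer then $\dim V_t=r+1$.
Otherwise $V_t$ contains $A_{t+1/2}\oplus B_t$, so $\dim V_t\geq r+1$ by
\eqref{rank}.
\end{proof}

\begin{lem}\label{upper}
If $U_\bt$ is non-empty, then for each $j$ we have
$$d-b_{r-j}\leq t_j\leq a_j\qquad\text{and}\qquad\dim W_{t_j}\leq r+1+e_j.$$
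\end{lem}

\begin{proof}
Write $t=t_j$, and take a frame of type $\bt$. The independent sections
$u_j,\dots,u_r$ have order at least $t$, so $a_j\geq t$. The independent
sections $v_0,\dots,v_j$ have order at least $d-t$, so $b_{r-j}\geq d-t$.

Now impose on $(u,v)\in W_t$ the linear conditions
$$u[i]=0\ \text{ for }t\leq i\leq a_j,\qquad
v[d-i]=0\ \text{ for }d-b_{r-j}\leq i\leq t.$$
If $t$ is an integer, the two conditions with $i=t$ coincide on $W_t$. So in
all cases we have imposed one condition for each integer in $[d-b_{r-j},a_j]$,
or $e_j+1$ in total. A solution has $\ord u>a_j$ and $\ord v>b_{r-j}$, so the
solutions form a space of dimension at most $(r-j)+j=r$. Hence
$\dim W_t\leq r+e_j+1$.
\end{proof}

\begin{thm}\label{fiber}
In Situation~\ref{pair}, the fiber $\Phi$ is non-empty if and only if
$e_j\geq0$ for all $j$, and
$$\dim\Phi\leq\sum_{j=0}^re_j.$$
\end{thm}

\begin{proof}
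By Lemma~\ref{upper} we have $\dim U_\bt\leq(r+1)^2+\sum_je_j$. By
Lemma~\ref{lower}, the image of $\gamma_\bt$ therefore has dimension at most
$\sum_je_j$. These finitely many images cover $\Phi$ by Lemma~\ref{cover},
which proves the bound.

If $\Phi$ is non-empty, then so is some $U_\bt$, and Lemma~\ref{upper} gives
$e_j\geq0$. Conversely, suppose that all $e_j\geq0$, and choose bases with
$\ord u_j=a_j$ and $\ord v_j=b_{r-j}$. If $e_j>0$, put $t_j=a_j-\frac12$. If
$e_j=0$, put $t_j=a_j$ and rescale $v_j$ so that $u_j[t_j]=v_j[d-t_j]$. This
is a frame, so $\Phi$ is non-empty.
\end{proof}

\section{Applications to general curves}\label{s-apps}

From now on $k$ has characteristic $0$. We write $\rho(g,\alpha)$ for the number
$\rho$ of Theorem~\ref{main}. Call a pointed curve $X$ of genus $g$
{\bf Brill--Noether general} if $\dim G^r_d(X,\alpha)\leq\rho(g,\alpha)$ for
every $\alpha$, with $r$ and $d$ fixed as always.

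\begin{cor}\label{glue}
Let $X=Y\cup Z$ be a pointed two-component curve of compact type. If $Y$ and
$Z$, each marked with $Q$ and with the $P_i$ lying on it, are Brill--Noether
general, then so is $X$.
\end{cor}

\begin{proof}
The pairs in $G^r_d(Y,\alpha^Y)\times G^r_d(Z,\alpha^Z)$ with given vanishing
sequences $a$ and $b$ at $Q$ form a locally closed subset. By hypothesis, its
dimension is at most
$$2(r+1)(d-r)-rg-\sum_{i,j}\alpha^i_j-\sum_j(a_j-j)-\sum_j(b_j-j)
=\rho(g,\alpha)-\sum_je_j.$$
By Theorem~\ref{fiber}, its preimage under $\pi$ has dimension at most
$\rho(g,\alpha)$. Finitely many such preimages cover $G^r_d(X,\alpha)$.
\end{proof}

The induction on the genus requires two standard lemmas.

\begin{lem}\label{spread}
In Situation~\ref{families}, suppose that the fiber of $G^r_d(\cX/B,\alpha)$
over a closed point $b_0$ has dimension at most $\rho$. Then so do the fibers
over a neighborhood of $b_0$. Moreover, every irreducible component of
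$G^r_d(\cX/B,\alpha)$ which meets the fiber over $b_0$ maps onto $B$.
\end{lem}

\begin{proof}
The first assertion is semicontinuity of fiber dimension for a proper morphism.
A component as in the second assertion has dimension at least $\dim B+\rho$ by
Theorem~\ref{construction}, and has a non-empty fiber of dimension at most
$\rho$. Its image is therefore a closed subset of dimension $\dim B$.
\end{proof}

Let $\kappa^n$ denote the ramification sequence $(0,1,\dots,1)$ imposed at each
of $n$ points, so that $\rho(g,\kappa^n)=(r+1)(d-r)-r(g+n)$.

\begin{lem}\label{base}
\textup{(i)} The projective line with any $n$ distinct marked points is
Brill--Noether general, and $G^r_d(\mathbb P^1,\kappa^n)$ is non-empty if
$\rho(0,\kappa^n)\geq0$.

\textup{(ii)} A smooth curve of genus $1$ with one marked point $Q$ is
Brill--Noether general.
\end{lem}

\begin{proof}
(i) Here $G^r_d(\mathbb P^1,\alpha)$ is an intersection of Schubert varieties
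in $\Gr(r+1,d+1)$. By the Pl\"ucker formula, every linear series has total
ramification $(r+1)(d-r)$, so the intersection is empty if $\rho<0$. Suppose
that $\rho\geq0$ and that its dimension exceeds $\rho$. The series ramified at
a given point form a hyperplane section of the Grassmannian. Some member of the
intersection is therefore ramified at $\rho+1$ further points, and this
contradicts the Pl\"ucker formula.

For non-emptiness it suffices to show that $\sigma^n\neq0$, where $\sigma$ is
the Schubert class of a column of $r$ boxes. Take the rectangle with $r+1$ rows
and $d-r$ columns, and number its boxes down each column in turn. Every initial
segment is a Young diagram, and any $r$ consecutive boxes lie in different
rows. Since $nr\leq(r+1)(d-r)$, Pieri's rule shows that the diagram of the
first $nr$ boxes occurs in $\sigma^n$ with positive coefficient.

(ii) If $d=0$, there is a single linear series and $\rho=0$. Let $d>0$. It
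suffices to show that the series with vanishing sequence exactly $a$ at $Q$
form a set of dimension at most $N+1$, where
$N=(r+1)(d-r-1)-\sum_j(a_j-j)$. A line bundle $\cL$ of degree $d$ has a
$d$-dimensional space of sections. Their orders at $Q$ are $0,\dots,d-2,d$ if
$\cL\cong\cO(dQ)$, and $0,\dots,d-1$ otherwise. For fixed $\cL$, the series in
question, if there are any, thus form a Schubert cell in $\Gr(r+1,d)$. If
$a_r<d$, the cell has dimension $N$, and $\cL$ moves in at most one parameter.
If $a_r=d$, the cell has dimension $N+1$, and $\cL$ must be $\cO(dQ)$.
\end{proof}

\begin{cor}\label{smooth}
A general smooth $n$-pointed curve $C$ of genus $g$ is Brill--Noether general,
and $G^r_d(C,\kappa^n)$ is non-empty if $\rho(g,\kappa^n)\geq0$.
\end{cor}

\begin{proof}
We use induction on $g$, for all $n$ at once. The case $g=0$ is
Lemma~\ref{base}(i). For $g\geq1$, let $(Y;P_1,\dots,P_n,Q)$ be general of
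genus $g-1$, and form $X_0$ by attaching a curve $Z$ of genus $1$ at $Q$. By
induction, Lemma~\ref{base}(ii) and Corollary~\ref{glue}, the curve $X_0$ is
Brill--Noether general.

Suppose that $\rho(g,\kappa^n)\geq0$. This number equals
$\rho(g-1,\kappa^{n+1})$, so by induction there is a series $V^Y$ in
$G^r_d(Y,\kappa^{n+1})$. Its vanishing sequence at $Q$ is at least
$(0,2,3,\dots,r+1)$. The hypothesis also forces $d>r$ or $r=0$, so
$H^0(Z,\cO(dQ))$ has a subspace $V^Z$ with vanishing sequence
$(d-r-1,\dots,d-2,d)$. (For $r=0$ the two sequences are $(0)$ and $(d)$.) For
this pair all $e_j\geq0$, so $G^r_d(X_0,\kappa^n)$ is non-empty by
Theorem~\ref{fiber}.

Apply Lemma~\ref{spread} to a smoothing of $X_0$, for each of the finitely many
$\alpha$. This gives one smooth pointed curve with both of the required
properties. Applying the lemma again to a chart containing that curve, we find
that both properties hold on a non-empty open subset of $\cM_{g,n}$. This
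subset is dense because $\cM_{g,n}$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{construction}, the scheme $G^r_d(X,\alpha)$ is proper and its
components have dimension at least $\rho$. By Corollaries~\ref{smooth} and
\ref{glue}, they have dimension at most $\rho$.

Now let $\alpha=0$ and $\rho\geq0$. A general smooth curve of genus $g$ carries
a linear series, by Corollary~\ref{smooth} with $n=0$. By properness over a
chart, so does every smooth curve of genus $g$ (for $g=0$ there is only one).
If $X$ is reducible, properness over a smoothing then shows that $G^r_d(X)$ is
non-empty.

Finally, let $\alpha=0$ and $\rho>0$. If $X$ is smooth, connectedness is
Theorem~\ref{connected}. Otherwise choose a smoothing $\cX/B$ with fiber $X$
over $b_0$, and let $G$ be $G^r_d(\cX/B)$ with its reduced structure. Remove
from $B$ the images of the components of $G$ which miss the fiber over $b_0$.
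By Lemma~\ref{spread}, every component of $G$ now maps onto $B$. In the Stein
factorization $G\to B'\to B$, the scheme $B'$ is therefore reduced and finite
over $B$, and each of its components dominates $B$. By
Theorem~\ref{connected}, it has exactly one point over each closed point
$b\neq b_0$. In characteristic $0$ this makes $B'\to B$ birational, and hence
an isomorphism, since $B$ is normal. So all fibers of $G\to B$ are connected,
and in particular $G^r_d(X)$ is connected.
\end{proof}

\begin{rem}
The half-integers cannot be dispensed with. Take $r=0$, $a_0=i+1$ and
$b_0=d-i$, so that $e_0=1$. By Lemma~\ref{upper}, a frame has
$t_0\in\{i,i+\frac12,i+1\}$. The gluing condition excludes $i$ and $i+1$, since
in each case exactly one of the two coefficients vanishes. The frames of type
$i+\frac12$ form a $2$-dimensional set, and all give the same limit series. So
$\Phi$ is a point, and the inequality of Theorem~\ref{fiber} can be strict, as
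was already observed in \cite{os-crude}.
\end{rem}

\end{document}
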